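\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[letterpaper,margin=1.3in]{geometry}

\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Hom}{Hom}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\PP}[1]{\mathcal P_+^{(#1)}}
\newcommand{\gl}{\mathfrak{gl}}

\title[A short proof of the Gelfand-Tsetlin expansion]{A short proof of the Gelfand-Tsetlin expansion of certain vector-valued characters of $U_q(\mathfrak{gl}_n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Etingof and Kirillov realized Macdonald polynomials through traces of intertwining operators for $U_q(\gl_n)$. Building on their theorem, Venkateswaran found a branching rule for these traces and the diagonal entries of the intertwiners in the Gelfand-Tsetlin basis. We give a short proof of her theorem from textbook facts. One computation in $U_q(\mathfrak{sl}_2)$, together with orthogonality of characters, determines all the traces at once, so neither the Etingof-Kirillov theorem nor their denominator formula is assumed. The branching coefficients then come from Parseval's identity. We also obtain the product formula at $q=0$ by an elementary summation.
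\end{abstract}

\maketitle

\section{Introduction}

The Macdonald polynomials $P_\lambda$ \cite{Mac} are a two-parameter deformation of the Schur functions, which are the irreducible characters of $GL_n$. Etingof and Kirillov \cite{EK} showed that the deformation also comes from characters, provided one passes to the quantum group and lets the characters take values in a module.

To describe their construction, let $\PP n$ be the set of weakly decreasing sequences of $n$ integers, and let $V_\nu$ be the irreducible $U_q(\gl_n)$-module of highest weight $\nu\in\PP n$. Fix an integer $k\ge1$ and put $\ell=k-1$. For a sequence $\lambda$ of any length, define $\bar\lambda$ by
\[
\bar\lambda_j=\lambda_j-\ell(j-1).
\]
The zero weight space of $U=U^{(n)}=V_{\ell\cdot(n-1,-1,\dots,-1)}$ is spanned by one vector $u_0$. For $\lambda\in\PP n$ there is a unique intertwiner
\[
\phi_\lambda:V_{\bar\lambda}\to V_{\bar\lambda}\otimes U
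\]
taking a highest weight vector $v$ to $v\otimes u_0+\cdots$. Let $x^h$ act on vectors of weight $\nu$ by $x^\nu$, and define Laurent polynomials $T_\lambda$ and $\Phi^{(k)}_\lambda$ by
\[
\Tr_{V_{\bar\lambda}}(\phi_\lambda x^h)=T_\lambda(x)\,u_0,
\qquad
\Phi_\lambda^{(k)}(x)=x^{\lambda-\bar\lambda}\,T_\lambda(x)=x^\lambda+\cdots.
\]
The two-parameter trace function $\widetilde\Phi_\lambda\in x^\lambda\,\C(q,t)[[x_2/x_1,\dots,x_n/x_{n-1}]]$ is characterized as follows: each of its coefficients specializes at $t=q^k$, for all large $k$, to the corresponding coefficient of $\Phi^{(k)}_\lambda$. There is at most one such series, and our proof will produce it. It is also a normalized trace over a Verma module \cite[Section 5, Corollary 1]{EK}. Put
\[
\kappa(z)=\frac{(q^2z;q^2)_\infty}{(t^2z;q^2)_\infty},
\qquad
D_n(x)=\prod_{1\le i<j\le n}\kappa(x_j/x_i).
\]

\begin{theorem}[\cite{EK}]\label{thm:EK}
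We have $\widetilde\Phi_\lambda=D_n(x)\,P_\lambda(x;q^2,t^2)$. For every $k\ge1$, this series specializes to $\Phi^{(k)}_\lambda$ at $t=q^k$.
\end{theorem}

Venkateswaran \cite{V} computed the individual terms of the trace in the Gelfand-Tsetlin basis. This paper gives a short proof of her result, in the course of which Theorem \ref{thm:EK} is proved as well.

The statement needs some notation. For $\lambda\in\PP n$ and $\mu\in\PP{n-1}$, write $\mu\preceq\lambda$ if $\lambda_{j+1}\le\mu_j\le\lambda_j$ for all $j<n$. Write $\mu\subseteq\lambda$ if $\mu_j\le\lambda_j$ for all $j<n$; we also use this for two elements of $\PP{n-1}$. The Gelfand-Tsetlin basis $\{v_\Lambda\}$ of $V_\nu$ is indexed by the patterns $\Lambda=(\nu=\lambda^{(0)}\succeq\dots\succeq\lambda^{(n-1)})$ with $\lambda^{(i)}\in\PP{n-i}$. Define
\begin{equation}\label{eq:c}
c_{\lambda,\mu}(q,t)=d_\mu\sum_{\substack{\beta\in\PP{n-1}\\ \mu\subseteq\beta\preceq\lambda}}\frac{\psi_{\lambda/\beta}}{d_\beta}\,\Omega_{\beta/\mu}.
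\end{equation}
Here $d$, $\psi$ and $\Omega$ are the inverse squared norms, branching coefficients and Pieri coefficients recalled in Section \ref{sec:back}, all with parameters $(q^2,t^2)$.

\begin{theorem}[{\cite[Theorem 1.3]{V}}]\label{thm:main}
Let $n\ge2$ and $\lambda\in\PP n$. Then
\begin{equation}\label{eq:branch}
\widetilde\Phi_\lambda(x_1,\dots,x_n)=\sum_{\substack{\mu\in\PP{n-1}\\ \mu\subseteq\lambda}}c_{\lambda,\mu}(q,t)\,\widetilde\Phi_\mu(x_1,\dots,x_{n-1})\,x_n^{|\lambda|-|\mu|}.
\end{equation}
Further, let $k\ge1$ and let $\Lambda=(\lambda^{(0)}\succeq\dots\succeq\lambda^{(n-1)})$ be a pattern with $\lambda^{(0)}=\bar\lambda$. If $\lambda^{(i)}=\overline{\mu^{(i)}}$ with $\mu^{(i)}\in\PP{n-i}$ for every $i$, then the coefficient of $v_\Lambda\otimes u_0$ in $\phi_\lambda(v_\Lambda)$ is
\[
\prod_{i=1}^{n-1}c_{\mu^{(i-1)},\mu^{(i)}}(q,q^k).
\]
For all other patterns this coefficient is zero.
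\end{theorem}

\begin{remark}
In \cite{V} the highest weight is $\lambda+(k-1)\rho$, with $\rho$ the half-sum of positive roots, and $\lambda$ may be translated by a complex constant. Such a weight differs from ours by some $(a,\dots,a)$. This translates all entries of all patterns by $a$, and changes neither the intertwiner nor \eqref{eq:c}.

We have also corrected some misprints in the statement in \cite{V}. The factor $x^{\lambda-\bar\lambda}$, and the term $\lambda_n$ in the exponent of $x_n$, are needed for the leading terms in \eqref{eq:branch} to agree. The subscripts of $c$ in the product carry no bars, as in the proof given in \cite{V}.
\end{remark}

At $q=0$ the coefficients factor. Put $\tau=t^2$. For $j\in\Z$ let $\lambda'_j=\#\{i:\lambda_i\ge j\}$ and $m_j(\lambda)=\lambda'_j-\lambda'_{j+1}$, and set
\[
b_\lambda=\prod_{j\in\Z}(\tau;\tau)_{m_j(\lambda)},
\qquad
sk_{\lambda/\mu}=\prod_{j\in\Z}\tau^{\binom{\lambda'_j-\mu'_j}{2}}\binom{\lambda'_j-\mu'_{j+1}}{m_j(\mu)}_{\!\tau}.
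\]
When all parts are positive, these are the usual products over $j\ge1$.

\begin{theorem}[{\cite[Theorems 1.4 and 1.5]{V}}]\label{thm:limit}
For $\lambda\in\PP n$ and $\mu\in\PP{n-1}$ with $\mu\subseteq\lambda$,
\begin{equation}\label{eq:limit}
\lim_{q\to0}c_{\lambda,\mu}(q,t)
=\prod_{j\in\Z}\tau^{\binom{\lambda'_j-\mu'_j}{2}}\binom{\lambda'_j-\mu'_{j+1}}{m_j(\lambda)}_{\!\tau}
=(1-\tau)\frac{b_\mu}{b_\lambda}\,sk_{\lambda/\mu}.
\end{equation}
Consequently,
\[
\lim_{q\to0}\widetilde\Phi_\lambda=\frac{(1-\tau)^n}{b_\lambda}\sum x_1^{|\mu^{(n-1)}|}\prod_{i=1}^{n-1}sk_{\mu^{(i-1)}/\mu^{(i)}}\;x_{n+1-i}^{|\mu^{(i-1)}|-|\mu^{(i)}|},
\]
summed over the chains $\lambda=\mu^{(0)}\supseteq\dots\supseteq\mu^{(n-1)}$ with $\mu^{(i)}\in\PP{n-i}$.
\end{theorem}

The proof of Theorem \ref{thm:main} in \cite{V} starts from Theorem \ref{thm:EK}, whose proof in \cite{EK} centers on $\Phi_0^{(k)}$. There, an induction with tensor products shows that $\Phi^{(k)}_0$ divides $\Phi^{(k)}_\lambda$. Divisibility and a degree count then determine $\Phi_0^{(k)}$ up to a choice of signs of roots, and a calculation with the universal $R$-matrix settles that choice. Venkateswaran next expands $D_n/D_{n-1}$ in monomial symmetric functions, introduces their Pieri coefficients, transposes these, and sums the result using a second scalar product. Sun \cite{S} later obtained a different formula for the same diagonal entries by means of double affine Hecke algebras, and deduced Macdonald's branching rule from it.

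Our proof gives $\Phi_0^{(k)}$ no special role. We observe that, for each simple root, removing one factor $\kappa$ from the trace leaves a combination of traces of $E^\ell F^\ell x^h$ on $U_q(\mathfrak{sl}_2)$-modules, whose symmetry can be read off directly. This one step (Lemma \ref{lem:sym}) replaces the induction, the degree count and the $R$-matrix. The sum \eqref{eq:c} is then a single scalar product evaluated by Parseval's identity (Proposition \ref{prop:pars}), so the monomial expansion, its Pieri coefficients and the second scalar product are not needed. In Theorem \ref{thm:limit}, the ordinary $q$-binomial theorem replaces Rains' Pfaff-Saalsch\"utz sum for skew Macdonald polynomials \cite{R}, which is used in \cite{V}.

Several ideas are borrowed, and we reprove what we take. Identity \eqref{eq:cyc} appears in \cite[Section 4]{EK}, where it is used only for divisibility, and the orthogonality argument is that of \cite[Section 3]{EK}. Lemma \ref{lem:sym} is an elementary counterpart of the invariance of trace functions under the dynamical Weyl group \cite{EV,B}. The restriction to $U_q(\gl_{n-1})$ follows \cite{V} (see also \cite{S}), and the adjointness behind Proposition \ref{prop:pars} is applied in \cite{V} to one monomial function at a time. The column-by-column summation in Section \ref{sec:limit} follows Konvalinka and Lauve \cite[Lemma 5]{KL}; a generating function shortens their case analysis.

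\section{Background on symmetric functions and quantum groups}\label{sec:back}

We treat $q$ and $t$ as real numbers in $(0,1)$. When working with the quantum group we take $q$ transcendental and use the field $\mathbb Q(q)\subset\mathbb R$, so the results are identities of rational functions. We write $(a;q)_r=\prod_{0\le i<r}(1-aq^i)$ and $[r]=(q^r-q^{-r})/(q-q^{-1})$.

By the $q$-binomial theorem, the coefficient of $z^r$ in $\kappa(z)$ is $\prod_{i=1}^r(t^2-q^{2i})/(1-q^{2i})$. The series converges absolutely for $|z|\le1$, and
\[
\kappa(z)\big|_{t=q^k}=\prod_{s=1}^{\ell}(1-q^{2s}z),
\qquad
\kappa(z)\big|_{q=0}=\frac1{1-t^2z}.
\]

Macdonald's scalar product is the following integral over the unit torus, with respect to Haar measure:
\begin{equation}\label{eq:ip}
\langle f,g\rangle=\int_{\mathbb T^n}f\,\overline g\;|D_n|^2\prod_{i\ne j}(1-x_i/x_j).
\end{equation}
The polynomials $P_\lambda=P_\lambda(x;q^2,t^2)$ are extended to all $\lambda\in\PP n$ by $P_{\lambda+(1,\dots,1)}=x_1\cdots x_nP_\lambda$. They are \emph{unitriangular}: $P_\lambda$ is the monomial symmetric function of $\lambda$ plus terms that are lower in dominance order. They are pairwise orthogonal \cite[VI (9.5)]{Mac}. Since \eqref{eq:ip} is positive definite, these two properties characterize them. We set $d_\lambda=\langle P_\lambda,P_\lambda\rangle^{-1}$.

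Let $y=(x_1,\dots,x_{n-1})$ and $z=x_n$. The coefficients $\psi$ and $\Omega$ are defined by
\begin{equation}\label{eq:defs}
P_\lambda(y,z)=\sum_{\beta\preceq\lambda}\psi_{\lambda/\beta}\,P_\beta(y)\,z^{|\lambda|-|\beta|},
\qquad
P_\mu(y)\prod_{i=1}^{n-1}\kappa(y_i)=\sum_{\beta\supseteq\mu}\Omega_{\beta/\mu}\,P_\beta(y).
\end{equation}
For the ranges of summation see \cite[VI (7.13$'$), (7.4)]{Mac}. Each $\psi_{\lambda/\beta}$ is a ratio of products of factors $1-q^{2a}t^{2b}$ with $a,b\ge0$ and $a+b>0$ \cite[VI (6.24)]{Mac}. Hence the coefficients of $P_\lambda$, like those of $\kappa$, are rational functions with no poles for $0\le q,t<1$.

The algebra $U_q(\gl_n)$ has the usual generators $E_i$, $F_i$, $q^{\pm h_j}$. The $q^{h_j}$ are group-like, and with $K_i=q^{h_i-h_{i+1}}$,
\[
\Delta E_i=E_i\otimes1+K_i\otimes E_i,
\qquad
\Delta F_i=F_i\otimes K_i^{-1}+1\otimes F_i .
\]
(In the notation of \cite{EK}, $E_i=K_i^{1/2}e_i$ and $F_i=f_iK_i^{-1/2}$.) Finite-dimensional modules with weights in $\Z^n$ are semisimple, and the character of $V_\nu$ is the Schur function $s_\nu$ \cite[Chapter 5]{J}. The classical rules for Schur functions \cite[I.5]{Mac} therefore give three facts.

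\begin{enumerate}
\item[(a)] The character of $U$ is $(x_1\cdots x_n)^{-\ell}s_{(n\ell)}$. Its weights are thus the $a\in\Z^n$ with $\sum a_j=0$ and all $a_j\ge-\ell$, each with multiplicity one.
\item[(b)] Over $U_q(\gl_{n-1})$ we have $V_\nu=\bigoplus_{\eta\preceq\nu}V_\eta$, and $q^{h_n}$ acts on $V_\eta$ by $q^{|\nu|-|\eta|}$. Iterating this decomposition defines the Gelfand-Tsetlin basis.
\item[(c)] By Pieri's rule, $\Hom(V_\nu,V_\nu\otimes U)$ has dimension one if $\nu_{j+1}+\ell\le\nu_j$ for all $j$, that is, if $\nu=\bar\lambda$ with $\lambda\in\PP n$. Otherwise it is zero.
\end{enumerate}

A nonzero intertwiner $\phi$ in (c) can be normalized as in the introduction. Indeed, let $v$ be a highest weight vector and write $\phi(v)=\sum_a v_a\otimes u_a$ in a weight basis of $U$. A nonzero $v_a$ of maximal weight is killed by every $E_i$. So it is a multiple of $v$, and $a=0$.

\section{The expansion in the Gelfand-Tsetlin basis}

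In this section we prove Theorems \ref{thm:EK} and \ref{thm:main}, beginning with the computation in rank one.

\begin{lemma}\label{lem:sym}
Let $t=q^k$. The quotients $R_\lambda=\Phi_\lambda^{(k)}/D_n$ form a unitriangular family of symmetric Laurent polynomials.
\end{lemma}

\begin{proof}
Fix $i<n$, write $E=E_i$ and $F=F_i$, and let $\alpha$ be the corresponding simple root. By (a), the weights of $U$ in $\Z\alpha$ are $-\ell\alpha,\dots,\ell\alpha$, each occurring once. Their weight spaces therefore form an irreducible $U_q(\mathfrak{sl}_2)$-module, and $F^su_0\ne0$ for $0\le s\le\ell$. Let $A_s\in\operatorname{End}(V_{\bar\lambda})$ be the component of $\phi_\lambda$ along the weight vector $F^su_0$, so that $T_\lambda=\Tr(A_0x^h)$. Since $\phi_\lambda$ intertwines $F$ and $E$, and $-(\ell+1)\alpha$ is not a weight of $U$,
\[
A_{s-1}=A_sF-q^{2s}FA_s\quad(1\le s\le\ell),
\qquad
A_\ell E=EA_\ell .
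\]
Multiply the first relation on the right by $F^{s-1}x^h$ and take the trace. As $x^hF=(x_{i+1}/x_i)Fx^h$, we get $\Tr(A_{s-1}F^{s-1}x^h)=(1-q^{2s}x_{i+1}/x_i)\Tr(A_sF^sx^h)$. Hence
\begin{equation}\label{eq:cyc}
T_\lambda=\kappa(x_{i+1}/x_i)\,\Tr(A_\ell F^\ell x^h).
\end{equation}
Both $D_n/\kappa(x_{i+1}/x_i)$ and $x^{\lambda-\bar\lambda}/x_{i+1}^\ell$ are symmetric in $x_i,x_{i+1}$. So $R_\lambda$ is symmetric in these two variables as soon as $x_{i+1}^\ell\Tr(A_\ell F^\ell x^h)$ is.

Decompose $V_{\bar\lambda}$ into irreducible $U_q(\mathfrak{sl}_2)$-modules, each with a basis of weight vectors $w,Fw,\dots,F^Nw$ satisfying $EF^jw=[j][N-j+1]F^{j-1}w$. Only the diagonal blocks of $A_\ell$ contribute to the trace. Such a block commutes with $E$, which acts as a single Jordan block, so it is a polynomial in $E$. It raises weights by $\ell\alpha$, so it is a multiple of $E^\ell$. Up to a scalar and a monomial symmetric in $x_i,x_{i+1}$, its contribution to $x_{i+1}^\ell\Tr(A_\ell F^\ell x^h)$ is therefore
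\[
\sum_{\substack{j,j'\ge0\\ j+j'=N-\ell}}x_i^{j'}x_{i+1}^{j}\prod_{s=1}^{\ell}[j+s][j'+s],
\]
where the product is the eigenvalue of $E^\ell F^\ell$ on $F^jw$. This sum is symmetric. As $i$ was arbitrary, $R_\lambda$ is a symmetric rational function.

It follows that $D_n(x_1,\dots,x_n)R_\lambda$ and $D_n(x_n,\dots,x_1)R_\lambda$ are both Laurent polynomials. The two multipliers are coprime: their irreducible factors are $x_i-q^{2s}x_j$ with $s\ge1$, where $i<j$ for the first and $i>j$ for the second. Thus $R_\lambda$ is a Laurent polynomial. Finally, $x^{-\lambda}\Phi_\lambda^{(k)}$ and $D_n$ are polynomials in the ratios $x_{j+1}/x_j$ with constant term $1$. So $x^{-\lambda}R_\lambda$ is a power series in these ratios with constant term $1$, which gives unitriangularity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:EK}]
Let $t=q^k$. To prove that $R_\lambda=P_\lambda$, it remains to show that for $\lambda\ne\nu$ the integral
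\[
\langle R_\lambda,R_\nu\rangle=\int_{\mathbb T^n}T_\lambda(x)\,T_\nu(x^{-1})\prod_{i\ne j}(1-x_i/x_j)
\]
vanishes. Let $M^\omega$ be the twist of a module $M$ by the automorphism $E_i\leftrightarrow F_i$, $q^{h_j}\mapsto q^{-h_j}$, which reverses the coproduct. Comparing characters gives $M\cong(M^\omega)^*$. So there is a nondegenerate invariant pairing on $U\otimes U^\omega$, which we scale so that $u_0\otimes u_0\mapsto1$. Use $\phi_\lambda$, the flip of $\phi_\nu$, and this pairing to form the module endomorphism
\[
\Psi:\;V_{\bar\lambda}\otimes V_{\bar\nu}^\omega\longrightarrow V_{\bar\lambda}\otimes U\otimes U^\omega\otimes V_{\bar\nu}^\omega\longrightarrow V_{\bar\lambda}\otimes V_{\bar\nu}^\omega .
\]
Then $T_\lambda(x)T_\nu(x^{-1})=\Tr(\Psi x^h)$. By Schur's lemma this is a linear combination of the characters of the irreducible summands of $V_{\bar\lambda}\otimes V_{\bar\nu}^\omega$. None of them is trivial, since $\lambda\ne\nu$. So the integral vanishes by Weyl's orthogonality of Schur functions.

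Thus $D_nP_\lambda$ specializes to $\Phi^{(k)}_\lambda$ for every $k\ge1$. Its coefficients are rational in $q$ and $t$, so it is $\widetilde\Phi_\lambda$.
\end{proof}

\begin{proposition}\label{prop:pars}
For $\lambda\in\PP n$ and all $q,t\in(0,1)$,
\begin{equation}\label{eq:pars}
P_\lambda(y,z)\prod_{i=1}^{n-1}\kappa(z/y_i)=\sum_{\mu\subseteq\lambda}c_{\lambda,\mu}(q,t)\,P_\mu(y)\,z^{|\lambda|-|\mu|}.
\end{equation}
\end{proposition}

\begin{proof}
The left side is homogeneous of degree $|\lambda|$, and the coefficient of each power of $z$ is a symmetric Laurent polynomial in $y$. So it has an expansion in the $P_\mu(y)z^{|\lambda|-|\mu|}$ with $\mu\in\PP{n-1}$. To find a coefficient, put $z=1$ and pair with $d_\mu P_\mu$. On the torus $\kappa(1/y_i)=\overline{\kappa(y_i)}$, so by \eqref{eq:defs} and orthogonality the coefficient is
\[
d_\mu\Big\langle P_\lambda(y,1),\;P_\mu(y)\prod_i\kappa(y_i)\Big\rangle
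=d_\mu\sum_{\mu\subseteq\beta\preceq\lambda}\frac{\psi_{\lambda/\beta}\,\Omega_{\beta/\mu}}{d_\beta}.
\]
This is \eqref{eq:c}, and the sum is empty unless $\mu\subseteq\lambda$.
\end{proof}

Since the $P_\mu$ are unitriangular, \eqref{eq:pars} also shows that $c_{\lambda,\mu}$ is a rational function with no poles for $0\le q,t<1$.

\begin{proof}[Proof of Theorem \ref{thm:main}]
Multiplying \eqref{eq:pars} by $D_{n-1}(y)$ and applying Theorem \ref{thm:EK} gives \eqref{eq:branch}.

For the second assertion, write $V_{\bar\lambda}=\bigoplus_{\eta\preceq\bar\lambda}V_\eta$ as in (b), and consider the diagonal block $V_\eta\to V_\eta\otimes U$ of $\phi_\lambda$. It commutes with $U_q(\gl_{n-1})$ and with $q^{h_n}$. So it lands in $V_\eta\otimes U'$, where $U'\subseteq U$ is the subspace fixed by $q^{h_n}$. By (a), we may identify $U'$ with $U^{(n-1)}$ so that the vectors $u_0$ correspond. By (c), the block is zero unless $\eta=\bar\mu$ with $\mu\in\PP{n-1}$, and then it equals $a_\mu\phi_\mu$ for a scalar $a_\mu$. Taking traces,
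\[
\Phi^{(k)}_\lambda(y,z)=\sum_{\mu:\ \bar\mu\preceq\bar\lambda}a_\mu\,\Phi^{(k)}_\mu(y)\,z^{|\lambda|-|\mu|}.
\]
The $\Phi^{(k)}_\mu$ have distinct leading monomials, so comparison with \eqref{eq:branch} at $t=q^k$ gives $a_\mu=c_{\lambda,\mu}(q,q^k)$.

Now $v_\Lambda$ is a Gelfand-Tsetlin vector of the summand $V_{\lambda^{(1)}}$. The formula for its diagonal coefficient follows by induction on $n$, starting from $n=1$, where the intertwiner is the identity.
\end{proof}

\section{The limit $q\to0$}\label{sec:limit}

In this section $q=0$, so $P_\lambda$ is the Hall-Littlewood polynomial with parameter $\tau=t^2$. A $\tau$-binomial coefficient is taken to be zero if its lower entry is negative or exceeds its upper entry.

We use two classical formulas, which extend to integer sequences by translation. For $\beta\preceq\lambda$ and $\theta_j=\lambda'_j-\beta'_j$, the branching coefficient is \cite[III (5.8$'$)]{Mac}
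\begin{equation}\label{eq:psi}
\psi_{\lambda/\beta}=\prod_{j:\ \theta_j=0,\ \theta_{j+1}=1}\big(1-\tau^{m_j(\beta)}\big).
\end{equation}
The Pieri rule \cite[III (3.2)]{Mac} says that, for $|\beta|=|\mu|+r$, the coefficient of $P_\beta$ in $e_rP_\mu$ is $\prod_j\binom{m_j(\beta)}{\beta'_j-\mu'_j}_\tau$. The characterization in Section \ref{sec:back} gives $P_\mu(y^{-1})=P_{(-\mu_{n-1},\dots,-\mu_1)}(y)$, so inverting the variables turns this rule into
\begin{equation}\label{eq:pieri}
e_r(y^{-1})P_\mu(y)=\sum_{|\beta|=|\mu|-r}\ \prod_j\binom{m_j(\beta)}{s_j}_{\!\tau}P_\beta(y),
\qquad s_j=\mu'_{j+1}-\beta'_{j+1}.
\end{equation}
In a nonzero term, $\mu$ is obtained from $\beta$ by adding $1$ to $s_j$ of the parts equal to $j$. So for fixed $\beta$ the $s_j$ range independently over $0\le s_j\le m_j(\beta)$, and $r=\sum_js_j$.

\begin{proof}[Proof of Theorem \ref{thm:limit}]
For any $\mu\in\PP{n-1}$, put $r_j=\lambda'_j-\mu'_j$ and
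\[
C_\mu=\prod_j\tau^{\binom{r_{j+1}}2}\binom{m_j(\lambda)+r_{j+1}}{r_{j+1}}_{\!\tau}.
\]
This is the middle term of \eqref{eq:limit} if $\mu\subseteq\lambda$. Otherwise some $r_j$ is negative and $C_\mu=0$. Identity \eqref{eq:pars} remains valid at $q=0$, where $\kappa(z)=1/(1-\tau z)$. Hence the first equality in \eqref{eq:limit} will follow from
\begin{equation}\label{eq:goal}
\prod_{i=1}^{n-1}(1-\tau z/y_i)\sum_\mu C_\mu P_\mu(y)z^{|\lambda|-|\mu|}=P_\lambda(y,z).
\end{equation}

Fix $\beta\in\PP{n-1}$ and put $\theta_j=\lambda'_j-\beta'_j$. By \eqref{eq:pieri}, the coefficient of $P_\beta(y)z^{|\lambda|-|\beta|}$ on the left of \eqref{eq:goal} is a product $\prod_jS_j$. With $a=m_j(\lambda)$, $b=m_j(\beta)$ and $u=\theta_{j+1}$, its factors are
\[
S_j=\sum_{s=0}^b(-\tau)^s\binom bs_{\!\tau}\tau^{\binom{u-s}2}\binom{a+u-s}{u-s}_{\!\tau}
=\tau^{\binom u2}\,[w^u]\,\frac{(\tau^{2-u}w;\tau)_b}{(w;\tau)_{a+1}}.
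\]
Here $[w^u]$ extracts a coefficient. The second equality comes from expanding both products by the $q$-binomial theorem, since $s+\binom{u-s}2=\binom u2+\binom s2+(2-u)s$. Note that $b=a+u-\theta_j$.

If some $\theta_{j+1}$ is negative, then $S_j=0$. Suppose that none is negative but some $\theta_{j+1}\ge2$. Take the least such $j$; it exists because $\theta_j=1$ for $j\ll0$. Then $\theta_j\in\{0,1\}$, so the numerator $\prod_{p=2-u}^{a+1-\theta_j}(1-\tau^pw)$ is divisible by the denominator $\prod_{p=0}^a(1-\tau^pw)$. The quotient has degree $u-\theta_j-1<u$, and again $S_j=0$.

In the remaining case every $\theta_j$ is $0$ or $1$, which means that $\beta\preceq\lambda$. For $u=0$ we get $S_j=1$. For $u=1$ we get
\[
S_j=(1+\tau+\dots+\tau^a)-(\tau+\dots+\tau^b),
\]
which is $1$ if $\theta_j=1$ and $1-\tau^b$ if $\theta_j=0$. So $\prod_jS_j=\psi_{\lambda/\beta}$ by \eqref{eq:psi}. This proves \eqref{eq:goal}.

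For the second equality in \eqref{eq:limit}, note that $\lambda'_j-\mu'_{j+1}=m_j(\lambda)+r_{j+1}=m_j(\mu)+r_j$. Since $r_j=1$ for $j\ll0$ and $r_j=0$ for $j\gg0$,
\[
\frac{C_\mu}{sk_{\lambda/\mu}}=\prod_j\frac{(\tau;\tau)_{m_j(\mu)}\,(\tau;\tau)_{r_j}}{(\tau;\tau)_{m_j(\lambda)}\,(\tau;\tau)_{r_{j+1}}}=(1-\tau)\frac{b_\mu}{b_\lambda}.
\]
Finally, iterate \eqref{eq:branch} and let $q\to0$. Only finitely many chains contribute to each monomial. The factors $b$ telescope and $b_{\mu^{(n-1)}}=1-\tau$, which gives the formula for $\lim_{q\to0}\widetilde\Phi_\lambda$.
\end{proof}

\begin{thebibliography}{Mac}

\bibitem[B]{B} M. Balagovi\'c, \emph{Chevalley restriction theorem for vector-valued functions on quantum groups}, Represent. Theory \textbf{15} (2011); arXiv:1004.0371.

\bibitem[EK]{EK} P. Etingof and A. Kirillov, Jr., \emph{Macdonald's polynomials and representations of quantum groups}, Math. Res. Lett. \textbf{1} (1994); arXiv:hep-th/9312103.

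\bibitem[EV]{EV} P. Etingof and A. Varchenko, \emph{Dynamical Weyl groups and applications}, Adv. Math. \textbf{167} (2002); arXiv:math/0011001.

\bibitem[J]{J} J. C. Jantzen, \emph{Lectures on quantum groups}, Graduate Studies in Mathematics 6, American Mathematical Society, 1996.

\bibitem[KL]{KL} M. Konvalinka and A. Lauve, \emph{Skew Pieri rules for Hall-Littlewood functions}, J. Algebraic Combin. \textbf{38} (2013); arXiv:1201.1404.

\bibitem[Mac]{Mac} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, second edition, Oxford University Press, 1995.

\bibitem[R]{R} E. M. Rains, \emph{$BC_n$-symmetric polynomials}, Transform. Groups \textbf{10} (2005).

\bibitem[S]{S} Y. Sun, \emph{A representation-theoretic proof of the branching rule for Macdonald polynomials}, Math. Res. Lett. \textbf{23} (2016); arXiv:1412.0714.

\bibitem[V]{V} V. Venkateswaran, \emph{On the expansion of certain vector-valued characters of $U_q(\mathfrak{gl}_n)$ with respect to the Gelfand-Tsetlin basis}, arXiv:1409.4079.

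\end{thebibliography}

\end{document}
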